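\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\veca}{{\vec{\alpha}}}
\newcommand{\Dveca}{{\mathfrak D}_{\vec{\alpha}}}

\begin{document}


\title[Cyclic polynomials via roots of unity]{Cyclic polynomials in anisotropic Dirichlet~spaces via roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knese, Kosi\'nski, Ransford, and Sola determined the cyclic polynomials in the Dirichlet-type space on the bidisk with weights $(k+1)^{\alpha_1}(l+1)^{\alpha_2}$. We give a short, elementary proof of their theorem for all real $\alpha_1,\alpha_2$. Given an irreducible polynomial $p(z,w)$ that involves both variables and does not vanish in the bidisk, we form the product of the functions $p(z,\omega w)/p(z,0)$ over the $N$th roots of unity $\omega$. A single one-variable estimate, applied to the coefficients of this product, yields
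\begin{itemize}
\item cyclicity when $\alpha_1+\alpha_2\le1$;
\item cyclicity when $p$ has no zeros in $\TT^2$, or has finitely many and $\min\{\alpha_1,\alpha_2\}\le1$;
\item non-cyclicity when $p$ has infinitely many zeros in $\TT^2$ and $\alpha_1+\alpha_2>1$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Let $\DD$ be the open unit disk and $\TT$ the unit circle. In a Hilbert space of analytic functions on the bidisk $\DD^2$, the multiples of a zero-free polynomial may or may not be dense. For the anisotropic Dirichlet spaces, the answer is known to be governed by the zeros of the polynomial on the torus $\TT^2$. The existing proofs require a close study of these zeros. Our aim is to show that one can instead rely on a two-variable form of the fact that $1-z$ divides $1-z^N$.

\subsection{Anisotropic Dirichlet spaces}

For $\veca=(\alpha_1,\alpha_2)\in\RR^2$, let $\Dveca$ be the Hilbert space of holomorphic functions $f(z,w)=\sum_{k,l\ge0}a_{k,l}z^kw^l$ on $\DD^2$ with
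\[
\|f\|_{\veca}^2=\sum_{k,l\ge0}(k+1)^{\alpha_1}(l+1)^{\alpha_2}|a_{k,l}|^2<\infty;
\]
see \cite{JR06,KKRS19} for background. For a function $u(z)=\sum_{k\ge0}\widehat u(k)z^k$ of one variable and $\alpha\in\RR$, put $\|u\|_\alpha^2=\sum_{k\ge0}(k+1)^\alpha|\widehat u(k)|^2$. Then
\begin{equation}\label{E:rows}
\Big\|\sum_{l\ge0}u_l(z)w^l\Big\|_{\veca}^2=\sum_{l\ge0}(l+1)^{\alpha_2}\|u_l\|_{\alpha_1}^2 .
\end{equation}
Polynomials are dense in $\Dveca$. By the Cauchy--Schwarz inequality, a linear functional $\Lambda$ on $\CC[z,w]$ extends continuously to $\Dveca$ if
\begin{equation}\label{E:dual}
\sum_{k,l\ge0}(k+1)^{-\alpha_1}(l+1)^{-\alpha_2}|\Lambda(z^kw^l)|^2<\infty .
\end{equation}

\subsection{Shifts and cyclic vectors}\label{S:cyclic}

The shifts $f\mapsto zf$ and $f\mapsto wf$ are bounded on $\Dveca$, and hence so is multiplication by any polynomial. We write $[f]$ for the closure of $f\cdot\CC[z,w]$ in $\Dveca$, and call $f$ \emph{cyclic} if $[f]=\Dveca$. Since $g\in[f]$ implies $[g]\subset[f]$, a function $f$ is cyclic as soon as $[f]$ contains $1$, or any other cyclic function.

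Let $p$ be a polynomial. Continuity of multiplication by $p$ has two standard consequences. First, $pg\in[p]$ for every $g\in\Dveca$, in particular for every $g$ holomorphic near $\overline{\DD}{}^2$. Second, if $q$ is a cyclic polynomial then $p\in[pq]$, so products of cyclic polynomials are cyclic.

\subsection{Statement of results}

Neuwirth, Ginsberg, and Newman \cite{NGN70} proved that polynomials without zeros in the polydisk are cyclic in the Hardy space, and Brown and Shields \cite{BS84} treated the Dirichlet-type spaces of the disk. On the bidisk, the case $\alpha_1=\alpha_2$ was settled by B\'en\'eteau, Knese, Kosi\'nski, Liaw, Seco, and Sola \cite{BKKLSS16}. We give a new proof of the general result, in which $\cZ(p)$ denotes the zero set of $p$ in $\CC^2$.

\begin{theorem}[Knese, Kosi\'nski, Ransford, and Sola \cite{KKRS19}]\label{T:main}
Suppose that $p\in\CC[z,w]$ is irreducible, involves both variables, and does not vanish in $\DD^2$.
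\begin{enumerate}
\item For $\alpha_1+\alpha_2\le1$, the polynomial $p$ is cyclic in $\Dveca$.
\item For $\alpha_1+\alpha_2>1$ and $\min\{\alpha_1,\alpha_2\}\le1$, it is cyclic exactly when $\cZ(p)\cap\TT^2$ is finite (possibly empty).
\item For $\min\{\alpha_1,\alpha_2\}>1$, it is cyclic exactly when $\cZ(p)\cap\TT^2$ is empty.
\end{enumerate}
\end{theorem}

In \cite{KKRS19}, part (1) is obtained by estimating derivatives of $p(z,w)/p(rz,w)$, with the help of analytic branches of the roots on a slit disk, the Hopf lemma, and Forelli--Rudin integrals. Finite zero sets are handled by \L ojasiewicz's inequality. Non-cyclicity is reduced to the case of $1-zw$ by a symmetrization argument that uses Puiseux expansions.

Nailwal and Zalar \cite{NZ26} recently extended Theorem~\ref{T:main} to weights with an additional factor $(k+l+1)^{\alpha_3}$. They prove non-cyclicity more directly, by constructing a real-analytic arc of zeros and bounding a functional supported on it through integration by parts and Parseval's identity. Their cyclicity arguments adapt those of \cite{KKRS19} and of their own earlier work. For total-degree weights, which form a different scale, Sampat \cite{S26} has obtained a classification in all dimensions using polar derivatives, Hardy kernels, and a \L ojasiewicz inequality.

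Our proof is built on the functions
\[
F_N(z,w)=\prod_{\omega^N=1}\frac{p(z,\omega w)}{p(z,0)},\qquad N\ge1 .
\]
They belong to $[p]$, and the differences $F_N-1$ are almost orthogonal and have squared norm $O(N^{\alpha_1+\alpha_2})$. Averaging them gives part (1). Multiplying them by a fixed polynomial in $z$ settles the case of finite zero sets. When the zero set is infinite, the coefficients of $w^N$ in $F_N$ define a functional that annihilates $[p]$. All three steps rest on the same estimate, Lemma~\ref{L:circles}.

We never choose a branch of a root, parametrize the zero set, or take a derivative, and the signs and sizes of the individual parameters play no role in the estimates. Besides Cauchy's estimates and Parseval's identity, we use only Hurwitz's theorem, the fundamental theorem on symmetric polynomials, and the weak form of B\'ezout's theorem: two polynomials with infinitely many common zeros in $\CC^2$ have a non-constant common factor.

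\begin{remark}
Several ingredients are borrowed. Raising the roots of a polynomial to a power is the classical device of Dandelin, Lobachevsky, and Graeffe; see \cite{MZ01}. The weights in Lemma~\ref{L:average} are modeled on the optimal approximants for $1-z$ in \cite{BCLSS15}. The factorization and the Hurwitz argument in Lemma~\ref{L:roots} appear in \cite{KKRS19}. The plan of placing a polynomial with one-variable factors inside $[p]$, and the use of reflection and B\'ezout's theorem, come from \cite{BKKLSS16,KKRS19}. The function $\Delta$ in Section~\ref{S:finite} is a normalized resultant of $p$ and its reflection, familiar from the Schur--Cohn test. Finally, measures on the zero set are the usual obstruction to cyclicity \cite{BS84,BKKLSS16,NZ26}. What appears to be new is the use of the functions $F_N$ to prove both cyclicity and non-cyclicity.
\end{remark}

\section{Preliminaries}

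We begin with two general lemmas, and then introduce the functions $F_N$ and compute some examples. The notation $A\lesssim B$ means that $A\le CB$, with $C$ independent of the point $z$ and of the running indices $k,l,N,L$.

\subsection{Functions of one variable}

The first lemma says that functions which behave roughly like $z^N$ on three circles obey the same norm bounds as $z^N$.

\begin{lemma}\label{L:circles}
Let $0<\theta<1$, $R>1$, and $M\ge1$. Suppose that $u_1,u_2,\dots$ are holomorphic near the disk $\{|z|\le R\}$ and satisfy
\[
|u_N|\lesssim\theta^N\ \text{ on } \tfrac12\TT,\qquad
|u_N|\lesssim1\ \text{ on } \TT,\qquad
|u_N|\lesssim M^N\ \text{ on } R\TT .
\]
Then $\|u_N\|_\alpha^2\lesssim N^\alpha$ for each fixed $\alpha\in\RR$.
\end{lemma}

\begin{proof}
Choose $0<a<b$ with $2^a\theta<1$ and $M^{1/b}<R$. Cauchy's estimates on the inner and outer circles give
\begin{align*}
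|\widehat u_N(k)|&\lesssim 2^k\theta^N\le(2^a\theta)^N &&\text{for } k\le aN,\\
|\widehat u_N(k)|&\lesssim R^{-k}M^N\le(M^{1/b}/R)^k &&\text{for } k\ge bN.
\end{align*}
In both ranges, therefore, $|\widehat u_N(k)|\lesssim e^{-\delta(k+N)}$ for a fixed $\delta>0$, and these indices contribute $O(e^{-2\delta N})$ to $\|u_N\|_\alpha^2$. For $aN<k<bN$ we have $(k+1)^\alpha\lesssim N^\alpha$, whatever the sign of $\alpha$. Since $\sum_k|\widehat u_N(k)|^2\lesssim1$ by Parseval's identity, these indices contribute $O(N^\alpha)$.
\end{proof}

\subsection{An averaging criterion}

\begin{lemma}\label{L:average}
Let $f\in\Dveca$ and $n\ge1$. Suppose that $f_1,f_2,\ldots\in[f]$ satisfy $\|f_N-1\|_{\veca}^2\lesssim N$, and that each monomial occurs in at most $n$ of the power series $f_N-1$. Then $f$ is cyclic.
\end{lemma}

\begin{proof}
Put $H_L=\sum_{N=1}^L1/N$. The Cauchy--Schwarz inequality, applied to each Taylor coefficient separately, gives
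\[
\bigg\|\frac1{H_L}\sum_{N=1}^L\frac{f_N}{N}-1\bigg\|_{\veca}^2
\le\frac{n}{H_L^2}\sum_{N=1}^L\frac{\|f_N-1\|_{\veca}^2}{N^2}
\lesssim\frac1{H_L}.
\]
Since $H_L\to\infty$, it follows that $1\in[f]$.
\end{proof}

\begin{example}\label{X:linear}
Let $\zeta\in\TT$ and $\alpha_1\le1$. Taking $f=z-\zeta$ and $f_N=1-(z/\zeta)^N$, we recover the fact, due to Brown and Shields \cite{BS84}, that $z-\zeta$ is cyclic.
\end{example}

\subsection{Products over roots of unity}

For the rest of the paper, $p$ satisfies the hypotheses of Theorem~\ref{T:main} and has degree $m$ in $z$ and degree $n$ in $w$. Whenever $p(z,0)\ne0$, we can write
\begin{equation}\label{E:factor}
p(z,w)=p(z,0)\prod_{j=1}^n\bigl(1-h_j(z)w\bigr),\qquad \rho(z):=\max_j|h_j(z)| .
\end{equation}
The numbers $h_j(z)$ are the reciprocals of the zeros of $p(z,\cdot)$, padded with $0$'s if the degree drops. For each $z$ we list them in any order. No regularity in $z$ is required, since only symmetric expressions in them will be used.

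\begin{lemma}\label{L:roots}
There are $0<\theta<1$, $R>1$, and $M\ge1$ such that $p(z,0)\ne0$ for $|z|\le R$, and
\[
\rho\le\theta\ \text{ on }\tfrac12\TT,\qquad
\rho\le1\ \text{ on }\TT,\qquad
\rho\le M\ \text{ on }R\TT .
\]
\end{lemma}

\begin{proof}
Let $\zeta\in\TT$. The polynomial $p(\zeta,\cdot)$ is not identically zero, because $z-\zeta$ does not divide $p$. It is the locally uniform limit of $p(r\zeta,\cdot)$ as $r\to1^-$, so it has no zeros in $\DD$ by Hurwitz's theorem. Thus $p$ is zero-free on $\overline\DD\times\DD$. This provides $R$ and shows that $\rho\le1$ on $\TT$.

In the same way, $p$ is zero-free on $\DD\times\overline\DD$. By compactness, it is then zero-free on $\frac12\TT\times\{|w|\le1/\theta\}$ for some $\theta<1$. Likewise, it is zero-free on $R\TT\times\{|w|\le1/M\}$ for some $M\ge1$.
\end{proof}

From \eqref{E:factor} and the identity $\prod_{\omega^N=1}(1-\omega t)=1-t^N$ we obtain
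\begin{equation}\label{E:FN}
\begin{aligned}
F_N(z,w)=\prod_{\omega^N=1}\frac{p(z,\omega w)}{p(z,0)}
&=\prod_{j=1}^n\bigl(1-h_j(z)^Nw^N\bigr)\\
&=:1+\sum_{j=1}^nc_{j,N}(z)\,w^{jN}.
\end{aligned}
\end{equation}
The first product shows that each $c_{j,N}$ is a rational function with no poles in $\{|z|\le R\}$. It also shows that $F_N/p$ is holomorphic near $\overline{\DD}{}^2$, so that $F_N\in[p]$. The second product shows that $(-1)^jc_{j,N}$ is the $j$th elementary symmetric function of $h_1^N,\dots,h_n^N$. In particular,
\begin{equation}\label{E:pointwise}
c_{1,N}=-\sum_{j=1}^nh_j^N\qquad\text{and}\qquad |c_{j,N}|\le2^n\rho^{jN}.
\end{equation}
By Lemma~\ref{L:roots}, we may apply Lemma~\ref{L:circles} to $u_N=c_{j,N}$, with $M^n$ in place of $M$. Hence
\begin{equation}\label{E:key}
\|c_{j,N}\|_\alpha^2\lesssim N^\alpha\qquad\text{for each fixed }\alpha\in\RR\text{ and }1\le j\le n.
\end{equation}

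\begin{example}
For $p=1-zw$ we get $F_N=1-z^Nw^N$, and for $p=2-z-w$ we get $F_N=1-(2-z)^{-N}w^N$. The polynomial $p=1-az-aw^2+zw^2$, with $0\le a<1$, is used in \cite{KKRS19} to illustrate branching. Here $h_1,h_2$ are the two square roots of $B(z)=(a-z)/(1-az)$. The branch point leaves no trace in $F_N$, which equals $1-B^Nw^{2N}$ for odd $N$ and $(1-B^{N/2}w^N)^2$ for even $N$.
\end{example}

\section{Polynomials with finite zero sets}\label{S:finite}

\begin{theorem}\label{T:finite}
If $\cZ(p)\cap\TT^2$ is empty, then $p$ is cyclic in every $\Dveca$. If it is finite, then $p$ is cyclic whenever $\min\{\alpha_1,\alpha_2\}\le1$.
\end{theorem}

In this situation $c_{j,N}$ decays exponentially in $N$ at all but finitely many points of $\TT$. We multiply by a polynomial that vanishes to high order at the exceptional points.

\begin{proof}
For $z\in\TT$, set
\[
\Delta(z)=\prod_{i,j=1}^n\Bigl(1-h_i(z)\overline{h_j(z)}\Bigr).
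\]
This is symmetric in the $h_i$ and, separately, in the $\overline{h_j}$. It is therefore a polynomial in $c_{1,1},\dots,c_{n,1}$ and their conjugates. As $\bar z=1/z$ on $\TT$, the function $\Delta$ is the restriction of a rational function with no poles on $\TT$.

Since $\rho\le1$ on $\TT$, we have $\Delta(z)=0$ exactly when $\rho(z)=1$, that is, when $p(z,\cdot)$ has a zero on $\TT$. By hypothesis there are only finitely many such $z$. Let $q$ be the monic polynomial whose zeros are the zeros of $\Delta$ on $\TT$, with the same multiplicities. One factor of $\Delta$ equals $1-\rho^2$ and the others have modulus at most $2$, so
\[
|q|\lesssim|\Delta|\lesssim1-\rho\qquad\text{on }\TT .
\]

Fix a positive integer $K$ with $2K>\alpha_1+\alpha_2$. For $1\le j\le n$, consider $u_N=N^Kq^Kc_{j,N}$. By \eqref{E:pointwise} and the inequality $\rho\le e^{-(1-\rho)}$,
\[
|u_N|\lesssim\bigl(N(1-\rho)\bigr)^Ke^{-N(1-\rho)}\le K!\qquad\text{on }\TT .
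\]
Moreover, $|u_N|\lesssim N^K\theta^N\lesssim(\sqrt\theta\,)^N$ on $\frac12\TT$, and $|u_N|\lesssim N^KM^{nN}\lesssim(2M^n)^N$ on $R\TT$. Lemma~\ref{L:circles} now gives $\|q^Kc_{j,N}\|_{\alpha_1}^2\lesssim N^{\alpha_1-2K}$. By \eqref{E:rows} and \eqref{E:FN},
\[
\|q^KF_N-q^K\|_{\veca}^2\lesssim N^{\alpha_1+\alpha_2-2K}\longrightarrow0,
\]
and hence $q(z)^K\in[p]$.

If $\cZ(p)\cap\TT^2$ is empty, then $q=1$ and $p$ is cyclic. If $\alpha_1\le1$, then $q^K$ is a product of cyclic polynomials by Example~\ref{X:linear}, and again $p$ is cyclic. The case $\alpha_2\le1$ follows by exchanging the variables.
\end{proof}

\section{Infinite zero sets}

\subsection{Cyclicity via averaging}

The next result requires no assumption on $\cZ(p)\cap\TT^2$.

\begin{theorem}\label{T:cyclic}
If $\alpha_1+\alpha_2\le1$, then $p$ is cyclic in $\Dveca$.
\end{theorem}

\begin{proof}
By \eqref{E:rows}, \eqref{E:FN}, and \eqref{E:key},
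\[
\|F_N-1\|_{\veca}^2=\sum_{j=1}^n(jN+1)^{\alpha_2}\|c_{j,N}\|_{\alpha_1}^2\lesssim N^{\alpha_1+\alpha_2}\le N .
\]
The monomial $z^kw^l$ can occur in $F_N-1$ only if $N\in\{l,l/2,\dots,l/n\}$. Since $F_N\in[p]$, Lemma~\ref{L:average} applies.
\end{proof}

\subsection{Non-cyclicity via power sums}

We now use \eqref{E:key} with the dual exponent $-\alpha_1$.

\begin{theorem}\label{T:noncyclic}
If $\cZ(p)\cap\TT^2$ is infinite and $\alpha_1+\alpha_2>1$, then $p$ is not cyclic in $\Dveca$.
\end{theorem}

\begin{proof}
The reflection $\widetilde p(z,w)=z^mw^n\overline{p(1/\bar z,1/\bar w)}$ is a non-zero polynomial that vanishes on $\cZ(p)\cap\TT^2$. By B\'ezout's theorem and irreducibility, $p$ divides $\widetilde p$. The degree of $\widetilde p$ in each variable is at most that of $p$, so $\widetilde p$ is a non-zero constant multiple of $p$. For $z\in\TT$, formula \eqref{E:factor} gives
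\[
\widetilde p(z,w)=z^m\,\overline{p(z,0)}\prod_{j=1}^n\bigl(w-\overline{h_j(z)}\bigr),
\]
and therefore
\begin{equation}\label{E:zeros}
p\bigl(z,\overline{h_j(z)}\bigr)=0\qquad(z\in\TT,\ 1\le j\le n).
\end{equation}

For a polynomial $f$, define
\[
\Lambda(f)=\int_\TT\sum_{j=1}^nf\bigl(z,\overline{h_j(z)}\bigr)\,\frac{|dz|}{2\pi}.
\]
When $f=z^kw^l$, the integrand is $nz^k$ if $l=0$, and by \eqref{E:pointwise} it is $-z^k\overline{c_{1,l}(z)}$ if $l\ge1$. Thus the integrand is always continuous, and
\[
\Lambda(1)=n,\qquad \Lambda(z^k)=0\ \ (k\ge1),\qquad
|\Lambda(z^kw^l)|=|\widehat{c}_{1,l}(k)|\ \ (l\ge1).
\]
By \eqref{E:key}, the sum in \eqref{E:dual} is
\[
n^2+\sum_{l\ge1}(l+1)^{-\alpha_2}\|c_{1,l}\|_{-\alpha_1}^2
\lesssim\sum_{l\ge1}l^{-\alpha_1-\alpha_2}<\infty .
\]
So $\Lambda$ extends continuously to $\Dveca$. It vanishes on $p\cdot\CC[z,w]$ by \eqref{E:zeros}, and hence on $[p]$. Since $\Lambda(1)=n\neq0$, the polynomial $p$ is not cyclic.
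\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part (1) is Theorem~\ref{T:cyclic}, and part (2) follows from Theorems~\ref{T:finite} and~\ref{T:noncyclic}. In part (3), Theorem~\ref{T:finite} shows that $p$ is cyclic if it has no zeros in $\TT^2$. Conversely, when $\min\{\alpha_1,\alpha_2\}>1$, evaluation at any point of $\TT^2$ satisfies \eqref{E:dual}. If $p$ vanishes at that point, this functional annihilates $[p]$ but not $1$.
\end{proof}

\end{document}
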